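\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Exc}{\operatorname{Exc}}

\begin{document}

\title{Lefschetz fibrations with finitely many sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the smooth sections of a Lefschetz fibration $X^4\to S^2$ of genus at least two. We construct holomorphic Lefschetz fibrations, with $X$ simply connected and $b_2^+(X)$ arbitrarily large, in which every smooth section is isotopic through sections to a member of a finite, non-empty set of holomorphic ones. This answers two questions of Lee and Serv\'an on the smooth analogue of the geometric Mordell conjecture. The proof rests on a rigidity property of sections of square $-1$. This property also shows that every Lefschetz fibration of genus at least two has finitely many such sections up to isotopy, and it determines all the sections of Donaldson's pencils on symplectically aspherical $4$-manifolds.
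\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $\pi:X\to S^2$ be a Lefschetz fibration on a closed $4$-manifold, with fibers of genus $g\geq 2$ and at least one critical point. When $\pi$ is holomorphic it has finitely many holomorphic sections. This is a case of the geometric Mordell conjecture, proved by Manin \cite{Man} and Grauert \cite{Gra}. The work of Donaldson \cite{Don} and Gompf \cite{GS} made Lefschetz fibrations a basic tool for the study of symplectic $4$-manifolds, and it is natural to ask how much of this finiteness survives for \emph{smooth} sections.

Smooth sections can be perturbed, so they must be counted up to an equivalence relation. From the coarsest to the finest, the usual choices are homology, isotopy inside $X$, and isotopy through sections. Lee and Serv\'an \cite{LS1} found many fibrations with infinitely many homology classes of sections. In \cite{LS2} they proved that the number of homology classes is finite when $b_2^+(X)=1$, and that even then there can be infinitely many classes up to isotopy through sections. They left two questions open.
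\begin{itemize}
\item[(a)] \cite[Question 1.5]{LS2}. If $b_2^+(X)\geq 2$ and $\pi$ has a section, must it have infinitely many homology classes of sections?
\item[(b)] \cite[Question 1.7]{LS2}. Is there a fibration $\pi$ that has a section, but only finitely many isotopy classes of sections?
\end{itemize}

\subsection{Main result}
The answer to (a) is no and the answer to (b) is yes. Both answers hold for simply connected $X$ and for the finest of the three equivalence relations. Our conventions, recalled in \S\ref{sb:defs}, are those of \cite{LS2}. In particular, all Lefschetz fibrations are relatively minimal, have genus at least $2$, and have at most one critical point in each fiber.

\begin{mainthm}\label{t:main}
Let $N$ be an integer and let $\Gamma$ be the fundamental group of a smooth connected complex projective variety, for instance the trivial group. There exist a smooth projective surface $X$ with $\pi_1(X)\cong\Gamma$ and $b_2^+(X)\geq N$, a holomorphic Lefschetz fibration $\pi:X\to\C P^1$ with non-empty critical set, and pairwise non-homologous holomorphic sections $E_1,\ldots,E_b$, $b\geq1$, with the following property. Every smooth section of $\pi$ is isotopic through sections to one of the $E_i$.
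\end{mainthm}

The isotopies come from the next result, which holds for all Lefschetz fibrations, holomorphic or not.

\begin{mainthm}\label{t:rigid}
Let $e$ and $s$ be smooth sections of a Lefschetz fibration, with $e\cdot e=-1$. Then either $s\cdot e\geq 0$, or $s$ is isotopic to $e$ through sections.
\end{mainthm}

\subsection{Some consequences}
By Theorem \ref{t:rigid}, a section of square $-1$ is determined up to isotopy through sections by its homology class. The same method shows that every Lefschetz fibration has finitely many such classes, with no assumption on $b_2^+$ (Corollary \ref{c:finite}). Thus the smooth Mordell conjecture always holds for sections of square $-1$.

Next, suppose that $\pi$ is obtained by blowing up the base points of a Lefschetz pencil on a manifold $Y$. If the class dual to the fiber vanishes on $\pi_2(Y)$, then up to isotopy the exceptional spheres are the only sections (Corollary \ref{c:asph}). This covers all pencils on aspherical $4$-manifolds, and Donaldson's pencils on symplectically aspherical ones.

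The last statement already answers (a) and (b), but it never applies when $Y$ is simply connected. Most of the work in this paper goes into that case. The idea is that a section meets a component of a fiber at most once. We arrange that two fibers contain elliptic curves $D_1$ and $D_2$, and that $Y$ has a finite cover, branched only along these curves, on which the fiber class is pulled back from an abelian variety. The induced cover of a section has at most two branch points, so it consists of spheres. As far as sections are concerned, $Y$ therefore behaves like an aspherical manifold.

\subsection{Relation to previous work}
Smith \cite{Smi} and Stipsicz \cite{Sti} proved that sections of a fibration with critical points have negative square. The finiteness theorem in \cite{LS2} combines a lower bound for this square with the fact that a certain sublattice of $H_2(X)$ is negative definite when $b_2^+=1$. That argument concerns homology classes only, and it has no counterpart when $b_2^+\geq2$. In a different direction, Baykur and Hamada \cite{BH} recently found Lefschetz fibrations without any section.

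The proof of Theorem \ref{t:rigid} adapts the deformation argument for exceptional spheres due to Gromov \cite{Gro} and McDuff \cite{McD}. Pseudo-holomorphic exceptional spheres have been applied to Lefschetz fibrations before, for instance by Usher \cite{Ush} and Sato \cite{Sat}. The point here is that if $\pi$ is kept holomorphic, then a section cannot degenerate, even along a non-generic path of almost complex structures.

The algebraic part of the paper combines Serre's construction of varieties with a given finite fundamental group \cite{Ser} with a double linkage in the spirit of \cite{PS}. It starts from a simplified form of an example of Hirzebruch \cite{Hir}, which also occurs in the classification in \cite{FPR}.

\subsection{Outline of the paper}
In \S\ref{s:lef} we fix terminology and introduce the relevant almost complex structures. Theorem \ref{t:rigid} is proved in \S\ref{s:rigid}. The proof of Theorem \ref{t:main} occupies \S\ref{s:constr} and has three ingredients. The first, in \S\ref{sb:seed}, is a surface with a cover branched along two elliptic curves of square $-1$. The second, in \S\ref{sb:ambient} and \S\ref{sb:move}, is a procedure that changes the fundamental group of such a surface while keeping the two curves. The third, in \S\ref{sb:pencil}, is a pencil that has these curves as components of fibers. The corollaries are proved in \S\ref{s:conseq}, and \S\ref{s:ex} contains examples.

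\section{Lefschetz fibrations}\label{s:lef}

\subsection{Basic definitions}\label{sb:defs}

\begin{dfn}\label{d:lef}
Let $X$ be a closed, connected, oriented $4$-manifold. A \emph{Lefschetz fibration} is a smooth surjection $\pi:X\to S^2$ such that:
\begin{itemize}
\item[i.] Near each critical point and its image there are orientation preserving complex charts in which $\pi(z_1,z_2)=z_1z_2$.
\item[ii.] Each fiber contains at most one critical point.
\item[iii.] The regular fibers are connected, of genus $g\geq2$.
\item[iv.] No fiber contains a sphere of square $-1$.
\end{itemize}
\end{dfn}

A singular fiber is either irreducible, with normalization of genus $g-1$, or the union of two embedded surfaces of positive genus and square $-1$. In particular, \emph{the normalization of a fiber has no spherical component}.

We write $F$ for the homology class of a fiber. A \emph{section} is a smooth map $s:S^2\to X$ with $\pi\circ s=\mathrm{id}$. It avoids the critical points and is transverse to all the fibers. We use the same letter for a section, its image and its homology class. From now on, two sections are called \emph{isotopic} if they are joined by a smooth family of sections.

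We say that $\pi$ \emph{comes from a pencil} on $Y$ if we are given disjoint sections $E_1,\ldots,E_b$ of square $-1$, $b\geq1$, and $\beta:X\to Y$ is their blow-down. Let $L\in H^2(Y;\Z)$ be Poincar\'e dual to $\beta_*F$. The class $F+\sum E_i$ is orthogonal to every $E_i$, so it is dual to $\beta^*L$. Hence every section $s$ satisfies
\begin{equation}\label{eq:degree}
\langle L,\beta_*s\rangle=1+\sum_{i=1}^b s\cdot E_i .
\end{equation}

\subsection{Fibered almost complex structures}
Fix charts as in Definition \ref{d:lef}. They define a complex structure $J_{\mathrm{std}}$ near the critical points. Fix a complex structure $j$ on $S^2$ for which the charts in the base are holomorphic, and an area form $\omega_{S^2}$ of total area $1$. Let $\J$ be the set of almost complex structures $J$ on $X$ that induce the given orientation, agree with $J_{\mathrm{std}}$ near the critical points, and satisfy $d\pi\circ J=j\circ d\pi$.

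\begin{lem}\label{l:J}
\begin{itemize}
\item[i.] Given finitely many disjoint sections, there is a $J\in\J$ for which all of them are holomorphic.
\item[ii.] Any two elements of $\J$ are joined by a smooth path in $\J$. In particular, $c_1=c_1(TX,J)$ does not depend on $J\in\J$.
\item[iii.] For each smooth path $\{J_t\}_{t\in[0,1]}$ in $\J$ there are a constant $K$ and a symplectic form in the class $-c_1+K\pi^*[\omega_{S^2}]$ that tames every $J_t$.
\item[iv.] For $J\in\J$, every $J$-holomorphic sphere contained in a fiber is constant.
\end{itemize}
\end{lem}

\begin{proof}
Away from the critical points, consider pairs $(\mathcal H,m)$, where $\mathcal H$ is a complement to $\ker d\pi$ and $m$ is a metric on $\ker d\pi$. We require both to be induced by the Euclidean metric of the chart near each critical point. Such a pair defines an element of $\J$, equal to the lift of $j$ on $\mathcal H$ and to the positive rotation by a right angle on $\ker d\pi$. Every $J\in\J$ arises in this way, from a $J$-invariant metric on $X$ that is Euclidean near the critical points. The pairs form a convex set, which proves ii. For i, choose $\mathcal H$ tangent to the given sections.

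For iii we use Gompf's construction \cite[proof of Theorem 10.2.18]{GS}. It shows that a class in $H^2(X;\R)$ which is positive on every component of every fiber is represented by a closed form $\eta$ that is positive on the smooth part of each fiber and tames $J_{\mathrm{std}}$ at the critical points. By adjunction, $-c_1$ takes the value $2g-2$ on $F$, and the value $2h-1$ on a component of genus $h$ of a reducible fiber. So we may take $[\eta]=-c_1$.

For a non-zero tangent vector $v$ we have $\pi^*\omega_{S^2}(v,J_tv)\geq0$. Equality holds only when $d\pi(v)=0$, and then $\eta(v,J_tv)>0$. Since $[0,1]$ and the unit tangent bundle are compact, $\eta+K\pi^*\omega_{S^2}$ tames every $J_t$ when $K$ is large.

Finally, $J$ turns each fiber into a nodal Riemann surface. A non-constant holomorphic sphere in it would lift to the normalization, which has no spherical component. This proves iv.
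\end{proof}

By i and ii, every section satisfies the adjunction formula
\begin{equation}\label{eq:adj}
\langle c_1,s\rangle=2+s\cdot s .
\end{equation}

\section{Sections of square $-1$}\label{s:rigid}

\subsection{Deforming a holomorphic section}
No genericity is assumed in the next statement.

\begin{prop}\label{p:deform}
Let $\{J_t\}_{t\in[0,1]}$ be a smooth path in $\J$ and let $e$ be a $J_0$-holomorphic section with $e\cdot e=-1$. For each $t$ there is exactly one $J_t$-holomorphic section $e_t$ homologous to $e$, and $e_t$ depends smoothly on $t$.
\end{prop}

\begin{proof}
Let $I\subset[0,1]$ be the set of parameters for which such a section exists. It contains $0$.

\smallskip\noindent\textbf{Step 1:} \emph{Uniqueness.}
Two distinct $J_t$-holomorphic sections have non-negative intersection number, by positivity of intersections \cite[\S2.6]{MS}. Since $e\cdot e=-1$, they cannot both be homologous to $e$.

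\smallskip\noindent\textbf{Step 2:} \emph{$I$ is closed.}
Let $t_k\in I$ converge to $t$. The maps $e_{t_k}$ all have the same area for the taming form given by Lemma \ref{l:J} iii. If their derivatives were unbounded, rescaling would produce a non-constant $J_t$-holomorphic sphere \cite[\S4.2]{MS}. This sphere would lie in a fiber, because $\pi\circ e_{t_k}=\mathrm{id}$. That contradicts Lemma \ref{l:J} iv. So the derivatives are bounded, and a subsequence converges smoothly to a $J_t$-holomorphic section homologous to $e$.

\smallskip\noindent\textbf{Step 3:} \emph{$I$ is open.}
In an almost complex $4$-manifold, an embedded holomorphic sphere of square at least $-1$ is Fredholm regular (\cite{HLS}, \cite[\S3.3]{MS}). If $t\in I$, the implicit function theorem therefore extends $e_t$ to a smooth family of $J_{t'}$-holomorphic spheres $u_{t'}$, for $t'$ near $t$. The map $\pi\circ u_{t'}$ is holomorphic of degree one, hence an automorphism of $(S^2,j)$. Thus $u_{t'}\circ(\pi\circ u_{t'})^{-1}$ is a smooth family of holomorphic sections.

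It follows that $I=[0,1]$. By Step 1 the local families just constructed coincide with $e_{t'}$, which gives smoothness.
\end{proof}

\subsection{Proof of Theorem \ref{t:rigid}}
By Lemma \ref{l:J} there is a smooth path $J_t$ in $\J$ such that $e$ is $J_0$-holomorphic and $s$ is $J_1$-holomorphic. Proposition \ref{p:deform} gives an isotopy from $e$ to a $J_1$-holomorphic section $e_1$. If $s=e_1$, then $s$ is isotopic to $e$. Otherwise $s\cdot e=s\cdot e_1\geq0$, by positivity of intersections. \qed

\begin{cor}\label{c:criterion}
Assume that $\pi$ comes from a pencil. Every section $s$ with $\langle L,\beta_*s\rangle\leq0$ is isotopic to one of the $E_i$.
\end{cor}

\begin{proof}
By \eqref{eq:degree} we have $s\cdot E_i<0$ for some $i$. Apply Theorem \ref{t:rigid}.
\end{proof}

\section{Constructing the fibrations}\label{s:constr}

In this section varieties are defined over $\C$ and dimensions are complex.

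\subsection{Statement of the construction}
A \emph{marked surface} $(Y,D)$ is a smooth connected projective surface $Y$ with a divisor $D=D_1+D_2$, where $D_1,D_2$ are disjoint smooth elliptic curves with $D_i^2=-1$. A \emph{meridian} of $D_i$ is the boundary of a small disk transverse to $D_i$.

\begin{prop}\label{p:surface}
Let $\Gamma$ and $N$ be as in Theorem \ref{t:main}. There exist a marked surface $(Y,D)$ and a globally generated line bundle $L_0$ on $Y$ such that:
\begin{itemize}
\item[i.] $\pi_1(Y)\cong\Gamma$ and $p_g(Y)\geq N$.
\item[ii.] The irreducible curves $C$ with $L_0\cdot C=0$ are exactly $D_1$ and $D_2$.
\item[iii.] If $u:S^2\to Y$ is continuous and $u^{-1}(D)$ has at most two points, then $\deg u^*L_0=0$.
\end{itemize}
\end{prop}

The proof is completed in \S\ref{sb:proof-surface}. We will use the Lefschetz theorem in the following form \cite[Part II, \S\S1.2, 5.1]{GM}.

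\begin{thm}\label{t:GM}
Let $U$ be a smooth, connected, locally closed subvariety of a projective space, with $\dim U\geq3$. For a general hyperplane $H$, the variety $U\cap H$ is smooth and connected, and $\pi_1(U\cap H)\to\pi_1(U)$ is an isomorphism.
\end{thm}

\subsection{A first marked surface}\label{sb:seed}
Fix an elliptic curve $E$. Let $Y_0$ be the blow-up of $E\times E$ at the origin, with exceptional curve $C_0$. Let $D_1$ and $D_2$ be the strict transforms of $\{0\}\times E$ and $E\times\{0\}$. Then $(Y_0,D)$ is a marked surface. Denote by $G$ the alternating group on $34$ letters.

\begin{lem}\label{l:seed}
\begin{itemize}
\item[i.] There is a birational morphism $Y_0\to S_0$ onto a normal projective surface which contracts $D_1$, $D_2$ and no other curve.
\item[ii.] There is a homomorphism $\pi_1(Y_0\setminus D)\to G$ which is non-trivial on a meridian of $D_1$.
\end{itemize}
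\end{lem}

\begin{proof}
Put $\Theta=C_0+D$, so that $\Theta\sim K_{Y_0}+D$. By adjunction $\Theta$ is trivial on $D$, and $\Theta\cdot C_0=\Theta^2=1$. Every other curve meets the support of $\Theta$, because $\{0\}\times E+E\times\{0\}$ is ample. So $\Theta$ is nef and big, and $D_1,D_2$ are the only irreducible curves on which it has degree zero.

For $m\geq2$ we have $m\Theta-D\sim K_{Y_0}+(m-1)\Theta$, and this divisor has $H^1=0$ by the Kawamata--Viehweg theorem. Hence $m\Theta$ has a section with no zero on $D$. The base locus of $|m\Theta|$ is then a closed subset of $C_0$ that misses $D$, so it is finite. By Zariski's theorem \cite[Remark 2.1.32]{Laz}, a multiple of $\Theta$ is globally generated. The Stein factorization of the associated morphism gives i.

For ii, note that $Y_0\setminus(D\cup C_0)=(E\setminus\{0\})^2$. Its fundamental group is $\mathbb F\times\mathbb F$, where $\mathbb F$ is free on $x,y$ and $c=[x,y]$ is a loop around the puncture. The meridians of $D_1$ and $C_0$ are conjugate to $(c,1)$ and $(c,c)$ respectively. So $\pi_1(Y_0\setminus D)$ is the quotient of $\mathbb F\times\mathbb F$ by the normal closure of $(c,c)$.

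Send $x,y$ to the generators $\mathbf i,\mathbf j$ of the quaternion group $Q_8$. Then $c$ is sent to $-1$, and we obtain a homomorphism
$$\pi_1(Y_0\setminus D)\longrightarrow (Q_8\times Q_8)/\langle(-1,-1)\rangle$$
which is non-trivial on $(c,1)$. The target has order $32$. It embeds in the symmetric group on $32$ letters, and hence in $G$.
\end{proof}

\subsection{The ambient variety}\label{sb:ambient}
We now place $S_0$ in a variety of large dimension, inside which it can be moved.

The homomorphism of Lemma \ref{l:seed} defines an unramified $G$-cover of $Y_0\setminus D$, which is disconnected. By the Grauert--Remmert theorem it extends to a finite morphism $Z\to S_0$, where $Z$ is normal and projective and $Z/G=S_0$. The pull-back of a sufficiently ample line bundle on $S_0$ embeds $Z$ equivariantly in $\PP(V_0)$, for some representation $V_0$ of $G$.

Put $V=V_0^{\oplus4}$, and regard $Z$ as a subvariety of $\PP(V)$ by means of the first summand. An element $\gamma\neq1$ of $G$ acts non-trivially on $Z$, so it is not a scalar on $V_0$. Its fixed locus in $\PP(V)$ therefore has codimension at least $4$.

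Let $G$ act by permutations on the abelian variety
$$A=\Bigl\{(x_1,\ldots,x_{34})\in E^{34}\ :\ \sum x_i=0\Bigr\}.$$
Choose a smooth connected projective variety $M$ with $\pi_1(M)\cong\Gamma$, and let $G$ act trivially on it. Define
$$\widetilde P=A\times\PP(V)\times M,\qquad P=\widetilde P/G,\qquad W=A/G .$$
Write $n=\dim P$ and let $\rho:P\to W$ be the projection. Its fibers have dimension $n-33$. Let $P^\circ\subset P$ be the image of the locus where $G$ acts freely. It is smooth and connected, and $P\setminus P^\circ$ has codimension at least $4$. Consequently
\begin{equation}\label{eq:pi1P}
\pi_1(P^\circ)=Q\times\Gamma,\qquad 1\to\Lambda\to Q\to G\to1,
\end{equation}
where $\Lambda=H_1(A;\Z)$ carries its natural $G$-action.

\begin{lem}\label{l:normal}
An element of $Q$ with non-trivial image in $G$ normally generates $Q$.
\end{lem}

\begin{proof}
Let $Q'$ be the normal closure of the element. As $G$ is simple, $Q'$ maps onto $G$. Hence $\Lambda$ maps onto $Q/Q'$. The latter group is thus abelian, and so it is a quotient of the group of coinvariants $\Lambda_G$.

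The module $\Lambda$ is the sum of two copies of the lattice spanned by the vectors $\epsilon_i-\epsilon_j$, $i\neq j$, in $\Z^{34}$. The group $G$ permutes these vectors transitively, so they all have the same class $r$ in the coinvariants. The relation $\epsilon_1-\epsilon_3=(\epsilon_1-\epsilon_2)+(\epsilon_2-\epsilon_3)$ gives $r=2r$. Therefore $\Lambda_G=0$.
\end{proof}

\begin{dfn}\label{d:adm}
Let $(Y,D)$ be a marked surface. A morphism $f:Y\to P$ with image $S$ is \emph{admissible} if:
\begin{itemize}
\item[a.] $f$ contracts $D_1$, $D_2$ and no other curve, and $f:Y\to S$ is an isomorphism over the complement of a finite subset of $S$.
\item[b.] $f(Y\setminus D)\subset P^\circ$.
\item[c.] A meridian of $D_1$ has non-trivial image under the composition $\pi_1(Y\setminus D)\to\pi_1(P^\circ)\to G$.
\end{itemize}
We denote by $\Exc(f)$ the Zariski closure of the union of the curves in $S$ that are contracted by $\rho$.
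\end{dfn}

The image of $\{0\}\times Z\times\{\mathrm{pt}\}$ in $P$ is a copy of $S_0$. By Lemma \ref{l:seed}, the resulting morphism $f_0:Y_0\to P$ is admissible. It has two defects: it does not induce an isomorphism from $\pi_1(Y_0\setminus D)$ to $\pi_1(P^\circ)$, and $\rho\circ f_0$ is constant. The next lemma repairs both.

\subsection{Moving an admissible surface}\label{sb:move}

\begin{lem}\label{l:move}
Let $f:Y\to P$ be admissible and let $N$ be an integer. There exist a marked surface $(Y',D')$ and an admissible morphism $f':Y'\to P$ such that:
\begin{itemize}
\item[i.] $f'$ induces an isomorphism $\pi_1(Y'\setminus D')\to\pi_1(P^\circ)$.
\item[ii.] $\chi(\OO_{Y'})>N$.
\item[iii.] $\dim\Exc(f')\leq1$. If $\dim\Exc(f)\leq1$, then $\Exc(f')=\emptyset$.
\end{itemize}
\end{lem}

\begin{proof}
Write $S=f(Y)$ and fix a very ample line bundle $H$ on $P$. We use the same letter for its pull-backs.

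\smallskip\noindent\textbf{Step 1:} \emph{A threefold containing $S$.}
Choose $k$ such that $\mathcal I_S\otimes H^{k-1}$ is globally generated. The sections of $\mathcal I_S\otimes H^k$ then embed $P\setminus S$ in a projective space. Let $T$ be the common zero set of $n-3$ general such sections. We claim that $T$ has the following properties.
\begin{itemize}
\item[(T1)] $T\setminus S$ is a smooth connected threefold contained in $P^\circ$, and the map $\pi_1(T\setminus S)\to\pi_1(P^\circ)$ is an isomorphism.
\item[(T2)] $T$ is irreducible and has finitely many singular points.
\item[(T3)] $\rho$ is injective on $T\setminus S$.
\end{itemize}

As $\dim(P\setminus P^\circ)\leq n-4$, the set $T\setminus S$ lies in $P^\circ$. Property (T1) follows by applying Theorem \ref{t:GM} repeatedly, starting from $P^\circ\setminus S$. This variety has the same fundamental group as $P^\circ$, because $S$ has codimension at least $2$.

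Every component of $T$ has dimension at least $3$. So $T$ is the closure of $T\setminus S$, and it is irreducible. Outside a finite set, $S$ is a smooth surface in $P^\circ$. There the differentials of the equations of $T$ are $n-3$ general members of a space of sections that generates the conormal bundle of $S$ twisted by $H^k$. This bundle has rank $n-2$, so these differentials are independent outside a subset of codimension $2$ in $S$. This proves (T2).

The pairs of distinct points of $P\setminus S$ with the same image under $\rho$ form an algebraic set of dimension at most $2n-33$. Vanishing at both points of such a pair imposes two independent linear conditions on each of the $n-3$ sections. Since $2(n-3)>2n-33$, a general choice of sections vanishes at no such pair. This proves (T3).

Let $\Pi\subset S$ be a finite set that contains $f(D)$, the singular points of $T$, and the points over which $f:Y\to S$ is not an isomorphism. Put $T^\circ=T\setminus\Pi$. This is a smooth connected threefold in $P^\circ$. The map $\pi_1(T\setminus S)\to\pi_1(T^\circ)$ is onto, so (T1) gives
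\begin{equation}\label{eq:pi1T}
\pi_1(T^\circ)\xrightarrow{\ \cong\ }\pi_1(P^\circ).
\end{equation}

\smallskip\noindent\textbf{Step 2:} \emph{Resolving $T$ and $S$.}
By Hironaka's theorem there is a birational morphism $r:\widehat T\to T$ from a smooth projective threefold with the following properties: $r$ is an isomorphism over $T^\circ$, the set $R=r^{-1}(\Pi)$ is a divisor, and the strict transform $\widehat S$ of $S$ is smooth. We identify $\widehat T\setminus R$ with $T^\circ$.

By Definition \ref{d:adm} a, the surface $Y$ is the minimal resolution of the normalization of $S$. Therefore $\widehat S\to S$ factors through a sequence of point blow-ups $\widehat S\to Y$. Let $\Delta$ be the reduced curve $\widehat S\cap R$. Its components are the strict transforms of $D_1$ and $D_2$ together with the exceptional curves of $\widehat S\to Y$. They are smooth and meet transversely.

\smallskip\noindent\textbf{Step 3:} \emph{The new surface.}
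Let $\sigma$ be a section of $\OO_{\widehat T}(\widehat S)$ with divisor $\widehat S$. For large $m$, consider the linear system in $|\widehat S+mH|$ formed by the sections
\begin{equation}\label{eq:system}
u\sigma+\tau,\qquad u\in H^0(T,H^m),\quad
\tau\in H^0\bigl(\widehat T,\OO(\widehat S-2R)\otimes H^m\bigr).
\end{equation}
The sheaf $r_*\OO(\widehat S-2R)\otimes H^{m-1}$ is globally generated for large $m$, so this system embeds $T^\circ$ in a projective space. Take $(u,\tau)$ general. In particular, $u$ has no zero on $\Pi$. Let $\widehat S'$ be the zero divisor of $u\sigma+\tau$.

As a section of $\OO(\widehat S)\otimes H^m$, $\tau$ vanishes to second order along $R$. It follows that $\widehat S'$ meets $R$ exactly in $\Delta$, that it is smooth along $\Delta$, and that
\begin{equation}\label{eq:tangent}
T\widehat S'|_\Delta=T\widehat S|_\Delta .
\end{equation}
The complement $\widehat S'\setminus\Delta$ is a general hyperplane section of $T^\circ$. By Theorem \ref{t:GM} and \eqref{eq:pi1T}, the surface $\widehat S'$ is smooth and connected, and
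\begin{equation}\label{eq:pi1S}
\pi_1(\widehat S'\setminus\Delta)\xrightarrow{\ \cong\ }\pi_1(P^\circ).
\end{equation}

By \eqref{eq:tangent}, each component of $\Delta$ has the same normal bundle in $\widehat S'$ as in $\widehat S$. Distinct components meet transversely in both surfaces, so the two intersection matrices agree. By Castelnuovo's criterion we can therefore perform on $\widehat S'$ the sequence of contractions that leads from $\widehat S$ to $Y$. We obtain a smooth projective surface $Y'$. The two remaining components of $\Delta$ become disjoint smooth elliptic curves $D_1',D_2'$ of square $-1$. The contracted curves are mapped to points by $r$, so $r$ descends to a morphism $f':Y'\to P$.

\smallskip\noindent\textbf{Step 4:} \emph{Admissibility.}
The map $r$ sends $\Delta$ into $\Pi$ and embeds $\widehat S'\setminus\Delta$ in $T^\circ$. This gives condition a.

The set $Y'\setminus D'$ is the union of $\widehat S'\setminus\Delta$ and finitely many points. Each of these points comes from a connected component of $\Delta$ that is contracted in $Y$ to a point $y\notin D$. Its image under $f'$ is $f(y)$, which lies in $P^\circ$. This gives condition b.

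For c, take a point $x$ on the strict transform of $D_1$ that lies on no other component of $\Delta$. Choose a germ $B\subset\widehat T$ of a smooth surface through $x$, transverse to $\Delta$. For $t\in[0,1]$, the divisor $\{u\sigma+t\tau=0\}$ is smooth at $x$ and meets $R$ exactly in $\Delta$. These divisors cut out on $B$ a continuous family of small disks, each meeting $R$ only at $x$. The boundaries of the disks form a homotopy in $T^\circ\subset P^\circ$ from a meridian of $D_1$ to a meridian of $D_1'$. Thus c holds for $f'$.

\smallskip\noindent\textbf{Step 5:} \emph{End of the proof.}
Removing finitely many points from a smooth complex surface does not change its fundamental group. So i follows from \eqref{eq:pi1S}. Next,
$$\chi(\OO_{Y'})=\chi(\OO_{\widehat S'})=\chi(\OO_{\widehat T})-\chi\bigl(\OO_{\widehat T}(-\widehat S-mH)\bigr).$$
This is a polynomial in $m$ with leading term $m^3(H^3\cdot T)/6$, so ii holds when $m$ is large.

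Finally, let $S'=f'(Y')\subset T$. By (T3), a curve in $S'$ that is contracted by $\rho$ lies in $S$, and hence in $\Exc(f)$. Thus $\Exc(f')\subset S'\cap\Exc(f)$. The system \eqref{eq:system} has no base point on $T^\circ$, so a general $S'$ contains no positive dimensional component of $\Exc(f)$. This proves iii.
\end{proof}

\subsection{Proof of Proposition \ref{p:surface}}\label{sb:proof-surface}
Apply Lemma \ref{l:move} twice, starting from $f_0$. We get a marked surface $(Y,D)$ and an admissible morphism $f:Y\to P$ such that
$$f_*:\pi_1(Y\setminus D)\xrightarrow{\ \cong\ }Q\times\Gamma,\qquad \chi(\OO_Y)>N,\qquad \Exc(f)=\emptyset .$$
Let $L_W$ be a very ample line bundle on $W$, and put $L_0=(\rho\circ f)^*L_W$. The only curves contracted by $\rho\circ f$ are $D_1$ and $D_2$. This is property ii.

The group $\pi_1(Y)$ is the quotient of $Q\times\Gamma$ by the normal closure of the two meridians. Both meridians lie in $Q$, because the map $Y\setminus D\to M$ extends to $Y$. The meridian of $D_1$ normally generates $Q$, by Definition \ref{d:adm} c and Lemma \ref{l:normal}. Hence $\pi_1(Y)\cong\Gamma$. Moreover $p_g(Y)\geq\chi(\OO_Y)-1\geq N$. This is property i.

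Let $u$ be as in iii. Identify $S^2$ with $\C\cup\{\infty\}$ so that $u^{-1}(D)\subset\{0,\infty\}$. Then $f\circ u$ maps $\C^*$ to $P^\circ$. Put $d=|G|$. The map $z\mapsto f(u(z^d))$ has trivial monodromy in $G$, so it lifts to a map $\widetilde u:\C^*\to\widetilde P$.

The set of limit points of $\widetilde u$ at $0$ is non-empty and connected, and it lies in a single fiber of the finite map $\widetilde P\to P$. So it is a point. The same holds at $\infty$. Thus $\widetilde u$ extends continuously to $S^2$. Let $v:S^2\to A$ be its first component and let $L_A$ be the pull-back of $L_W$ to $A$. Then
$$d\cdot\deg u^*L_0=\deg v^*L_A=0,$$
because $\pi_2(A)=0$. This is property iii. \qed

\subsection{The pencil}\label{sb:pencil}
Let $(Y,D)$ and $L_0$ be as in Proposition \ref{p:surface}. The Stein factorization of the morphism defined by $L_0$ contracts $D_1$ and $D_2$ to two distinct points $p_1,p_2$ of a normal projective surface $\overline Y$, and is an isomorphism elsewhere. The bundle $L_0$ is the pull-back of an ample bundle on $\overline Y$. Choose a power $L$ of $L_0$ that comes from an embedding of $\overline Y$ in a projective space $\PP$ and satisfies $L^2+K_Y\cdot L\geq2$.

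\begin{lem}\label{l:pencil}
Let $\beta:X\to Y$ be the blow-up of the base points of a general pencil of hyperplane sections of $\overline Y$. The induced map $\pi:X\to\C P^1$ is a Lefschetz fibration, and $D_1$, $D_2$ are components of two different singular fibers.
\end{lem}

\begin{proof}
We first describe hyperplane sections near $D_i$. A function $h$ in the maximal ideal $\mathfrak m$ of $p_i$ pulls back to a function that vanishes on $D_i$. Its normal derivative $\nu(h)$ is a section of the conormal bundle of $D_i$, which has degree one, and $\nu(h)$ depends only on the class of $h$ in $\mathfrak m/\mathfrak m^2$.

A neighborhood of $D_i$ is biholomorphic to a neighborhood of the zero section in its normal bundle \cite{Sai}. A non-zero section of the conormal bundle therefore defines a fiberwise linear function $h$ with $\nu(h)\neq0$. For any $h$ with $\nu(h)\neq0$, the section $\nu(h)$ has exactly one zero, and this zero is simple. Writing $h=wh'$, where $w$ is a local equation of $D_i$, we see that $h$ has exactly one critical point on $D_i$ and that it is non-degenerate.

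Let $\overline Y^\vee\subset\PP^\vee$ be the dual variety, and let $p_i^\perp\subset\PP^\vee$ be the set of hyperplanes through $p_i$. Each of the following sets is contained in a closed subset of codimension at least $2$ in $\PP^\vee$.
\begin{itemize}
\item[(1)] The points of $\overline Y^\vee$ other than those hyperplanes that are tangent to the smooth locus at exactly one point, with non-degenerate tangency.
\item[(2)] The intersections $\overline Y^\vee\cap p_i^\perp$ and $p_1^\perp\cap p_2^\perp$.
\item[(3)] The hyperplanes through $p_i$ whose local equation $h$ has $\nu(h)=0$.
\end{itemize}
For (1) this is the usual consequence of the biduality theorem \cite[Chapter 1]{GKZ}. For (2), biduality shows that the irreducible variety $\overline Y^\vee$ is different from $p_i^\perp$. For (3), the hyperplanes through $p_i$ span $\mathfrak m/\mathfrak m^2$, on which $\nu$ is non-zero.

A general line in $\PP^\vee$ avoids these sets, and its axis meets $\overline Y$ transversely in $b=L^2>0$ smooth points. So the critical points of $\pi$ are non-degenerate, each fiber contains at most one of them, and $D_1$, $D_2$ lie in different singular fibers. The regular fibers are connected, and their genus is at least $2$ by adjunction.

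It remains to exclude a sphere $C$ among the components of the fibers. Such a component is different from $D_1$ and $D_2$, and it meets $D$ in at most one point. Proposition \ref{p:surface} iii then gives $L\cdot\beta(C)=0$, which contradicts Proposition \ref{p:surface} ii.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Take the fibration of Lemma \ref{l:pencil}, and let $E_1,\ldots,E_b$ be the exceptional curves of $\beta$. They are disjoint holomorphic sections of square $-1$, so they are pairwise non-homologous. We have $\pi_1(X)\cong\Gamma$ and $b_2^+(X)=2p_g(Y)+1\geq N$.

Let $s$ be a smooth section. Each $D_i$ lies in a fiber, so $(\beta\circ s)^{-1}(D)$ has at most two points. By Proposition \ref{p:surface} iii, the bundle $L$ has degree zero on $\beta\circ s$. Its first Chern class is dual to $\beta_*F$, so Corollary \ref{c:criterion} shows that $s$ is isotopic to one of the $E_i$. \qed

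\section{Main consequences}\label{s:conseq}

\subsection{Finiteness for sections of square $-1$}

\begin{cor}\label{c:finite}
Every Lefschetz fibration has finitely many isotopy classes of sections of square $-1$. Two such sections are isotopic if and only if they are homologous.
\end{cor}

\begin{proof}
The second statement follows from Theorem \ref{t:rigid}. For the first, fix $J\in\J$ and a taming form in a class $-c_1+K\pi^*[\omega_{S^2}]$. By Lemma \ref{l:J} and Proposition \ref{p:deform}, every section of square $-1$ is isotopic to a $J$-holomorphic one. By \eqref{eq:adj} its area is $K-1$. Gromov compactness implies that only finitely many homology classes contain a $J$-holomorphic sphere of this area.
\end{proof}

Some restriction on the square is necessary: a fiber sum of two fibrations with critical points, taken compatibly with given sections, has infinitely many isotopy classes of sections \cite[Proposition 7]{LS2}.

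\subsection{Pencils with aspherical fiber class}

\begin{cor}\label{c:asph}
Suppose that a Lefschetz fibration comes from a pencil on $Y$ with $b$ base points, and that the class $L$ vanishes on $\pi_2(Y)$. Then it has exactly $b$ isotopy classes of sections, represented by the exceptional spheres.
\end{cor}

\begin{proof}
Corollary \ref{c:criterion} applies to every section, and the $E_i$ are pairwise non-homologous.
\end{proof}

The hypothesis holds for every pencil on a manifold with $\pi_2(Y)=0$. It also holds for the pencils of large degree that Donaldson \cite{Don} constructs on an integral symplectic manifold $(Y,\omega)$ with $[\omega]|_{\pi_2(Y)}=0$, because $L$ is then a multiple of $[\omega]$.

\section{Examples}\label{s:ex}

The fibrations of Theorem \ref{t:main} have very large genus. If an infinite fundamental group is allowed, there are small explicit examples.

\subsection{Abelian surfaces}
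For $g\geq6$, a polarization of type $(1,g-1)$ on a general abelian surface is very ample \cite[\S10.4]{BL}. A general pencil of hyperplane sections has genus $g$ and $2g-2$ base points. Its blow-up has $b_2^+=3$. By Corollary \ref{c:asph}, it has exactly $2g-2$ smooth sections up to isotopy.

\subsection{A ruled surface}
Finiteness can also hold when some sections do not come from base points. Let $Y=E\times\C P^1$, where $E$ is an elliptic curve. Take a general pencil in a very ample system that has degree $a\geq3$ on $E$ and degree $2$ on $\C P^1$. It has genus $a+1$ and $4a$ base points. A ruling through two base points would give a component of square $-2$ in a fiber with one node, which is impossible. So there is no such ruling, and no fiber contains a sphere.

Let $\ell$ be the class of a ruling. A section is a sphere, so its class has the form $s=k\ell-\sum m_iE_i$. The equation $s\cdot F=1$ reads $2k-\sum m_i=1$, and the left side also equals $\langle c_1,s\rangle$. By \eqref{eq:adj} we get $s\cdot s=-1$, that is, $\sum m_i^2=1$. So the class of $s$ is $E_i$ or $\ell-E_i$ for some $i$. Each of these classes contains a holomorphic section. By Corollary \ref{c:finite}, there are exactly $8a$ smooth sections up to isotopy.

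\begin{rem}
The two reducible fibers are essential to our proof of Theorem \ref{t:main}. We do not know whether a simply connected Lefschetz fibration with $b_2^+\geq2$ and only irreducible fibers can have a finite, non-zero number of isotopy classes of sections.
\end{rem}

\end{document}
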